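\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}

\title{Apex-forests, planar graphs and subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is an \emph{apex-forest} if deleting some vertex leaves a forest. Liu and Yoo proved that minimum degree $d$ forces every apex-forest on $d+1$ vertices as a minor. We prove that it forces a subdivision. This holds for every $d$, is best possible, and settles the apex-forest case of a conjecture of Diwan. We derive it from a theorem on digraphs: minimum out-degree $d$ forces a subdivision of every digraph obtained from an out-forest on $d$ vertices by adding a source joined to all of them. We also show that the statement does not extend to all planar graphs: infinitely many planar triangulations on $d+1$ vertices have no subdivision in $K_{d,d}$.
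\end{abstract}

\section{Introduction}

Call a graph $H$ \emph{forced} if every graph with minimum degree at least $|V(H)|-1$ contains a subdivision of $H$. No smaller degree can suffice, because of the complete graph on $|V(H)|-1$ vertices. Trees and cycles are easily seen to be forced, and so are the following graphs:

\begin{itemize}
\item $K_4$, by Dirac~\cite{Dirac}, and more generally all wheels, by Turner~\cite{Turner};
\item $K_5$ minus an edge, by Pelik\'an~\cite{Pelikan};
\item a star with an added vertex adjacent to all its vertices, by Mader~\cite{Mader71,Mader73} and
\item the cubes of the paths on six and seven vertices, by Diwan~\cite{Diwan}.
\end{itemize}

On the other hand, the icosahedron shows that $K_5$ and $K_{3,3}$ are not forced. Liu and Yoo~\cite{LiuYoo} ask which graphs are forced, and Diwan~\cite{Diwan} conjectured that all planar maximal $3$-degenerate graphs are. We give a positive answer for all graphs in which one vertex meets every cycle, and a negative answer for planar graphs in general.

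\subsection*{Apex-forests}

For a graph $F$, let $F^+$ be obtained from $F$ by adding a vertex, the \emph{apex}, adjacent to all vertices of $F$. The apex-forests are the spanning subgraphs of the graphs $F^+$ where $F$ is a forest.

Liu and Yoo~\cite{LiuYoo} proved that minimum degree $|V(F)|$ gives $F^+$ as a minor for a large class of outerplanar graphs $F$, which includes all forests. Their proof contracts edges, and it yields subdivisions when all vertices other than the apex have degree at most three. Thus, among trees $F$, the graph $F^+$ was known to be forced when $F$ is a path or, by Mader's theorem, a star. We remove all restrictions on $F$.

\begin{theo}\label{th:main}
Let $F$ be a forest on $d\geq 1$ vertices. Every graph with minimum degree at least $d$ contains a subdivision of $F^+$. Hence, all apex-forests are forced.
\end{theo}

A forest on at least three vertices is a spanning subgraph of a maximal outerplanar graph $O$, and $O^+$ is planar and maximal $3$-degenerate. So Theorem~\ref{th:main} is a statement predicted by Diwan's conjecture. We do not prove the whole conjecture.

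\subsection*{Digraphs}

An \emph{out-tree} is a rooted tree whose edges are oriented away from the root, and an \emph{out-forest} is a disjoint union of out-trees. For a digraph $F$, let $F^+$ be obtained by adding an apex with an arc to every vertex of $F$.

Liu and Yoo also ask for which digraphs $H$ minimum out-degree $|V(H)|-1$ gives a subdivision of $H$. This is known for oriented paths and directed cycles~\cite{Aboulker}. It is also known for some orientations of wheels, and for in-trees of maximum in-degree at most two with an apex joined to the vertices of in-degree at most one~\cite{LiuYoo}. We prove the following.

\begin{theo}\label{th:di}
Let $F$ be an out-forest on $d\geq 1$ vertices. Every digraph with minimum out-degree at least $d$ contains a subdivision of $F^+$.
\end{theo}

Theorem~\ref{th:main} follows by rooting each component of the forest and replacing each edge of the host graph by two opposite arcs.

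The orientation of $F$ matters. If $F$ is a star on $d$ vertices oriented towards its center, then $F^+$ has $d$ internally disjoint directed paths from the apex to the center. But Mader~\cite{Mader85} constructed digraphs with minimum out-degree $12m$ and at most $11m$ such paths from any vertex to any other.

The same method handles a second family. A \emph{strip} is a digraph on vertices $w_0,\dots,w_d$ in which $w_0$ has no in-neighbor, the only in-neighbor of $w_1$ is $w_0$, and each $w_m$ with $m\geq 2$ has exactly two in-neighbors, namely $w_{m-1}$ and an in-neighbor of $w_{m-1}$. The square of a directed path is an example. For $d\geq 2$, the underlying graphs of strips are the maximal outerplanar graphs whose weak dual is a path.

\begin{theo}\label{th:strip}
Every digraph with minimum out-degree at least $d\geq 1$ contains a subdivision of every strip on $d+1$ vertices. Hence, all maximal outerplanar graphs whose weak dual is a path are forced.
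\end{theo}

\subsection*{Two obstructions}

All forced graphs mentioned so far are planar, so one may hope that the degeneracy assumption in Diwan's conjecture is unnecessary. One may also hope that Theorem~\ref{th:main} holds with two apices once the forest is large enough. Both statements are false.

\begin{theo}\label{th:neg}
The following graphs are not forced:
\begin{itemize}
\item for every $m\geq 0$, some planar triangulation on $25+9m$ vertices, and
\item for every $m\geq 1$, the graph $K_{3,114m-11}$, which becomes a tree when two suitable vertices are deleted.
\end{itemize}
\end{theo}

\subsection*{Search orders}

We order the vertices by maximum cardinality search, introduced by Tarjan and Yannakakis~\cite{TY} and applied to disjoint paths by Nagamochi and Ibaraki~\cite{NI}. Starting from the last vertex, we grow two families of paths backwards through this order. When only one family needs the next vertex, it takes it and its paths are reordered. This step is a form of the rerouting in Mader's ordered clique argument~\cite{Mader73}, which Diwan~\cite{Diwan} also uses. When both families need the next vertex, we make it a branch vertex and restart some of the paths from it. This is how we obtain many branch vertices of large degree with no loss in the bound.

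\subsection*{Outline of the paper}

Section~\ref{sec:bundles} defines these families of paths and proves Theorems~\ref{th:di} and~\ref{th:strip}, both by iterating Lemma~\ref{l:meet}. Section~\ref{sec:neg} proves Theorem~\ref{th:neg}, whose two parts are Lemmas~\ref{l:planar} and~\ref{l:k3t}. Section~\ref{sec:open} contains some consequences and open questions.

\subsection*{Definitions and notations}

Graphs and digraphs are finite and have no loops or parallel edges, but a digraph may have two opposite arcs. Host graphs and digraphs are non-empty. Paths in digraphs are directed. A path may consist of a single vertex, in which case it is \emph{trivial}. We write $\operatorname{end}(P)$ for the last vertex of a path $P$. If $y\notin V(P)$ is an out-neighbor of $\operatorname{end}(P)$, then $Py$ is the path obtained by appending $y$ to $P$.

A \emph{subdivision} of a digraph $H$ in a digraph $D$ consists of distinct \emph{branch vertices} $\varphi(w)$ for $w\in V(H)$, and of a path from $\varphi(u)$ to $\varphi(w)$ for each arc $uw$ of $H$. No internal vertex of one of these paths may be a branch vertex or lie on another of these paths. The definition for graphs is analogous. For a set $A$ of vertices of a graph, $e(A)$ is the number of edges with both ends in $A$.

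\section{Bundles and subdivisions}
\label{sec:bundles}

Throughout this section, $D$ is a digraph on $n$ vertices with minimum out-degree at least $d\geq 1$. We order its vertices as $v_1,\dots,v_n$ in the following way. Write $V_i=\{v_1,\dots,v_i\}$, with $V_0=\emptyset$, and let $d_i(x)$ be the number of out-neighbors of $x$ in $V_i$. Once $V_{i-1}$ is known, choose $v_i$ outside $V_{i-1}$ with $d_{i-1}(v_i)$ maximum. So,
\begin{equation}\label{eq:max}
d_{i-1}(v_i)\geq d_{i-1}(x)\qquad\text{for all } x\notin V_{i-1}.
\end{equation}
All out-neighbors of $v_n$ lie in $V_{n-1}$, and therefore
\begin{equation}\label{eq:last}
d_{n-1}(v_n)\geq d.
\end{equation}

For integers $i,r\geq 0$, an \emph{$(i,r)$-bundle} is a sequence $\mathcal P=(P_1,\dots,P_r)$ of paths of $D-V_i$ such that
\[
d_i(\operatorname{end}(P_s))\geq s\qquad\text{for all } s\in\{1,\dots,r\}.
\]
The same trivial path may occur several times, and its occurrences count as different \emph{members} of $\mathcal P$. Note that $i\geq r$ whenever an $(i,r)$-bundle exists. For a member $P$, we denote by $\mathcal P-P$ the sequence of the other members, in the same order. When $r\geq 1$, we say that $\mathcal P$ \emph{needs} $v_i$ if it is not an $(i-1,r)$-bundle.

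\begin{lemma}\label{l:bundle}
Let $\mathcal P$ be an $(i,r)$-bundle with $r\geq 1$.
\begin{enumerate}
\item[(a)] We have $d_{i-1}(v_i)\geq r-1$. If $\mathcal P$ does not need $v_i$, then $d_{i-1}(v_i)\geq r$.
\item[(b)] If $\mathcal P$ needs $v_i$, then it has a member $P$ such that $v_i$ is an out-neighbor of $\operatorname{end}(P)$ and $\mathcal P-P$ is an $(i-1,r-1)$-bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathcal P=(P_1,\dots,P_r)$ and $x_s=\operatorname{end}(P_s)$. For all $s$, we have $d_{i-1}(x_s)\geq d_i(x_s)-1\geq s-1$. In particular $d_{i-1}(x_r)\geq r-1$, and $d_{i-1}(x_r)\geq r$ if $\mathcal P$ does not need $v_i$. So (a) follows from~\eqref{eq:max} applied to $x_r$.

Suppose that $\mathcal P$ needs $v_i$, and let $q$ be the smallest index with $d_{i-1}(x_q)<q$. Since $d_i(x_q)\geq q$, the vertex $v_i$ is an out-neighbor of $x_q$. In $\mathcal P-P_q$, a member $P_s$ with $s<q$ is in position $s$, and $d_{i-1}(x_s)\geq s$ by the choice of $q$. A member $P_s$ with $s>q$ is in position $s-1$, and $d_{i-1}(x_s)\geq s-1$. This proves (b) with $P=P_q$.
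\end{proof}

We now consider two bundles at once, together with a set that will contain the part of the subdivision already built. An \emph{$(i,r)$-state} is a triple $(S,\mathcal P,\mathcal Q)$ such that:
\begin{itemize}
\item $S\subseteq V(D)\setminus V_i$, and $\mathcal P$ and $\mathcal Q$ are $(i,r)$-bundles;
\item each of the $2r$ members of $\mathcal P$ and $\mathcal Q$ has its first vertex in $S$ and no other vertex in $S$ and
\item no vertex outside $S$ lies on two of these $2r$ members.
\end{itemize}
An \emph{$r$-state} is an $(i,r)$-state for some $i$. An \emph{extension} of an $r$-state is an $r$-state with the same set $S$, obtained by prolonging some members beyond their last vertex and permuting the members within each bundle. So every member keeps its first vertex and stays in its bundle, and we regard it as the same member after the extension.

Let $a=v_n$. By~\eqref{eq:last}, we obtain an $(n-1,d)$-state by taking $S=\{a\}$ and letting each bundle consist of $d$ copies of the trivial path $a$. We call it the \emph{initial state}.

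\begin{lemma}\label{l:extend}
Every $r$-state with $r\geq 1$ has an extension which, for some $j\geq 1$, is a $(j,r)$-state whose two bundles both need $v_j$.
\end{lemma}

\begin{proof}
Every $r$-state is an extension of itself. Choose an extension $(S,\mathcal P,\mathcal Q)$ which is a $(j,r)$-state with $j$ minimum. Then $j\geq r\geq 1$. The vertex $v_j$ is neither in $S$ nor on any member. If neither bundle needs $v_j$, then $(S,\mathcal P,\mathcal Q)$ is a $(j-1,r)$-state, contrary to the choice of $j$.

Suppose that exactly one bundle needs $v_j$, say $\mathcal P$. Lemma~\ref{l:bundle}(a) applied to $\mathcal Q$ gives $d_{j-1}(v_j)\geq r$. Let $P$ be the member of $\mathcal P$ given by Lemma~\ref{l:bundle}(b), and let $\mathcal P'$ be the sequence $\mathcal P-P$ followed by the path $Pv_j$. Its first $r-1$ members form a $(j-1,r-1)$-bundle, and its last member ends at $v_j$. Hence $\mathcal P'$ is a $(j-1,r)$-bundle. Since $v_j$ lies on only one member, $(S,\mathcal P',\mathcal Q)$ is a $(j-1,r)$-state. It is an extension of the given state, which again contradicts the choice of $j$.
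\end{proof}

\begin{lemma}\label{l:meet}
Every $r$-state with $r\geq 1$ has an extension $(S,\mathcal P,\mathcal Q)$ for which there exist a member $P$ of $\mathcal P$, a member $Q$ of $\mathcal Q$ and a vertex $y$ such that:
\begin{enumerate}
\item[(a)] $y$ is neither in $S$ nor on any member, and it is an out-neighbor of both $\operatorname{end}(P)$ and $\operatorname{end}(Q)$;
\item[(b)] with $S'=S\cup V(P)\cup V(Q)\cup\{y\}$, the triple $(S',\mathcal P-P,\mathcal Q-Q)$ is an $(r-1)$-state and
\item[(c)] this triple remains an $(r-1)$-state when any number of its members are replaced by the trivial path $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the extension and the integer $j$ from Lemma~\ref{l:extend}, and set $y=v_j$. Apply Lemma~\ref{l:bundle}(b) to both bundles to obtain $P$ and $Q$. Then (a) holds, and $\mathcal P-P$ and $\mathcal Q-Q$ are $(j-1,r-1)$-bundles.

The set $S'$ is disjoint from $V_{j-1}$. Each remaining member avoids $y$, and has no vertex outside $S$ in common with $P$ or $Q$. So it meets $S'$ only in its first vertex. The third condition in the definition of a state is inherited. Hence the triple in (b) is a $(j-1,r-1)$-state.

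By Lemma~\ref{l:bundle}(a), we have $d_{j-1}(y)\geq r-1$. So the trivial path $y$ may occupy any position of a $(j-1,r-1)$-bundle. Its only vertex is in $S'$, so the other two conditions are preserved. This proves (c).
\end{proof}

Observe that in Lemma~\ref{l:meet}, the paths $Py$ and $Qy$ meet $S$ only in their first vertices, and $y$ is their only common vertex outside $S$. They can therefore be added to a subdivision contained in $S$, with $y$ as a new branch vertex. The resulting subdivision is contained in $S'$.

\begin{proof}[Proof of Theorem~\ref{th:di}]
For $r=d,d-1,\dots,0$, we construct a set $X\subseteq V(F)$ of size $d-r$ and an $r$-state $(S,\mathcal P,\mathcal Q)$ with the following properties.
\begin{enumerate}
\item[(i)] If a vertex of $X$ has a parent in $F$, then this parent is in $X$.
\item[(ii)] $D[S]$ contains a subdivision of $F[X]^+$ in which the branch vertex of the apex is $a$. We denote the branch vertex of $w\in X$ by $\varphi(w)$.
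\item[(iii)] All members of $\mathcal P$ start at $a$.
\item[(iv)] The members of $\mathcal Q$ are assigned to the components of $F-X$, so that each component $T$ receives exactly $|V(T)|$ members. These start at $\varphi(u)$ if the root of $T$ has a parent $u$ in $F$, and at $a$ otherwise.
\end{enumerate}
Note that each component of $F-X$ is an out-tree, and that the parent of its root, if any, is in $X$. For $r=d$, take $X=\emptyset$ and the initial state.

Suppose that (i)--(iv) hold for some $r\geq 1$, and apply Lemma~\ref{l:meet}. Passing to the extension preserves (i)--(iv). Let $T$ be the component to which $Q$ is assigned, and let $w$ be its root. Add $w$ to $X$ and set $\varphi(w)=y$. Then (i) still holds. We use $Py$ to represent the arc from the apex to $w$. If $w$ has a parent $u$, then $Q$ starts at $\varphi(u)$, and we use $Qy$ to represent the arc $uw$. By (i), no child of $w$ was in $X$, so there is no other arc to represent. Thus (ii) holds for $S'$.

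In $\mathcal Q-Q$, exactly $|V(T)|-1$ members are assigned to $T$. Replace each of them by the trivial path $y$. Distribute these among the components of $T-w$, giving each component as many members as it has vertices. The roots of these components are the children of $w$, so (iv) holds. All members of $\mathcal P-P$ start at $a$, so (iii) holds. By Lemma~\ref{l:meet}(c), we have an $(r-1)$-state.

When $r=0$, we have $X=V(F)$, and (ii) is the conclusion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strip}]
Let $H$ be a strip on $w_0,\dots,w_d$. For $m=0,\dots,d$, we construct a $(d-m)$-state $(S,\mathcal P,\mathcal Q)$ and a subdivision of $H[\{w_0,\dots,w_m\}]$ in $D[S]$. If $m<d$, we also require that all members of $\mathcal P$ start at $\varphi(u)$ and all members of $\mathcal Q$ start at $\varphi(u')$, where $\{u,u'\}$ is the set of in-neighbors of $w_{m+1}$. For $m=0$, take the initial state, with $\varphi(w_0)=a$ and $u=u'=w_0$.

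Given these objects for some $m<d$, apply Lemma~\ref{l:meet} and set $\varphi(w_{m+1})=y$. The paths $Py$ and $Qy$ represent the arcs entering $w_{m+1}$; when $m=0$, only $Py$ is used. If $m+1<d$, then the in-neighbors of $w_{m+2}$ are $w_{m+1}$ and one of $u$ and $u'$, say $u$ by symmetry. Keep $\mathcal P-P$, and replace all members of $\mathcal Q-Q$ by the trivial path $y$. By Lemma~\ref{l:meet}(c), this gives the required state for $m+1$. For $m=d$, we have a subdivision of $H$.
\end{proof}

\section{Graphs that are not forced}
\label{sec:neg}

The graph $K_{t-1,t-1}$ has $K_t$ as a minor. However, it has barely enough vertices to contain a subdivision of a planar triangulation on $t$ vertices. The case of equality leads to the equation that Grinberg~\cite{Grinberg} found for Hamiltonian cycles, here applied to the dual graph.

\begin{lemma}\label{l:grinberg}
Let $H$ be a planar triangulation on $t\geq 4$ vertices. If $K_{t-1,t-1}$ contains a subdivision of $H$, then $V(H)$ has a partition $(A,B)$ such that
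\[
\sum_{v\in A}(\deg_H(v)-2)=\sum_{v\in B}(\deg_H(v)-2).
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sets of vertices of $H$ whose branch vertices lie in the first and in the second side of $K_{t-1,t-1}$, respectively. An edge of $H$ with both ends in $A$ is represented by a path with an internal vertex in the second side. Hence $|B|+e(A)\leq t-1$, that is, $e(A)\leq |A|-1$. Similarly, $e(B)\leq |B|-1$.

Each of the $2t-4$ faces of $H$ is a triangle, so it has an edge with both ends in $A$ or both ends in $B$. Each edge lies on two faces, so $e(A)+e(B)\geq t-2$. It follows that $e(A)=|A|-1$ and $e(B)=|B|-1$. Let $c$ be the number of edges of $H$ between $A$ and $B$. Then
\[
\sum_{v\in A}(\deg_H(v)-2)=2e(A)+c-2|A|=c-2,
\]
and the same holds for $B$.
\end{proof}

\begin{lemma}\label{l:planar}
For every $m\geq 0$, there is a planar triangulation on $t=25+9m$ vertices that has no subdivision in $K_{t-1,t-1}$.
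\end{lemma}

\begin{proof}
It suffices to find a triangulation on $t$ vertices in which exactly one vertex has degree not congruent to $2$ modulo $3$. Indeed, for every partition, exactly one of the two sums in Lemma~\ref{l:grinberg} is then divisible by $3$.

Grinberg~\cite{Grinberg} constructed a $3$-connected cubic plane graph on $46$ vertices with twenty-one faces of length $5$, three faces of length $8$ and one face of length $9$. Its dual is a suitable triangulation for $m=0$. To pass from $m$ to $m+1$, insert an icosahedron in a face, identifying its outer triangle with the boundary of that face. This adds nine vertices of degree $5$, and increases the degrees of three old vertices by $3$.
\end{proof}

\begin{lemma}\label{l:k3t}
For every $m\geq 1$, the graph $K_{3,114m-11}$ is not forced.
\end{lemma}

\begin{proof}
Let $J$ be the disjoint union of $m$ copies of the incidence graph of the projective plane of order $7$. Then $J$ is $8$-regular, has $n=114m$ vertices, and has no cycle of length $3$ or $4$. Its complement $G$ has minimum degree $n-9$, while $H=K_{3,n-11}$ has $n-8$ vertices.

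Suppose that $G$ contains a subdivision of $H$. Let $U$ be the set of the three branch vertices representing the small side of $H$, and let $W$ be the set of the eight vertices of $G$ that are not branch vertices. At most two edges of $J$ have both ends in $U$, so at least $20$ edges of $J$ have exactly one end in $U$.

For $w\in W$, let $b_w$ be the number of its neighbors in $U$ in the graph $J$. Two vertices have at most one common neighbor in $J$, so
\[
\sum_{w\in W}b_w\leq\sum_{w\in W}\left(1+\binom{b_w}{2}\right)\leq 8+3=11.
\]
Hence at least nine edges of $J$ join $U$ to branch vertices outside $U$. Each of them corresponds to an edge of $H$ whose ends have non-adjacent branch vertices in $G$. The paths representing these edges need nine distinct internal vertices, all in $W$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:open}

The proofs in Section~\ref{sec:bundles} give a polynomial-time algorithm. After computing the order, we scan $v_{n-1},v_{n-2},\dots$ once, until the subdivision is complete. A vertex is skipped if no bundle needs it, is appended to a path if one bundle needs it, and becomes a branch vertex if both do.

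The degree assumption is used only in~\eqref{eq:last}. In an undirected graph $G$, the order may begin with the vertices of any clique $K$. So, if $K\neq V(G)$, Theorem~\ref{th:main} remains true when only the vertices outside $K$ are required to have degree at least $d$.

Stiebitz~\cite{Stiebitz} proved that the vertices of a graph with minimum degree at least $s+t+1$ can be partitioned into two non-empty sets inducing subgraphs with minimum degree at least $s$ and $t$, respectively. Hence a disjoint union of forced graphs is forced. In particular, a graph is forced whenever each of its components is an apex-forest.

Our argument uses two bundles, so every new branch vertex receives at most two paths. Lemma~\ref{l:meet} has no direct analogue for three bundles, since $K_{3,3}$ is not forced. Diwan's conjecture calls for three incoming paths in a planar pattern, and the following case seems a natural next step.

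\begin{ques}
Is $O^+$ forced for every outerplanar graph $O$? Is this at least true when $O$ is a cactus?
\end{ques}

Lemma~\ref{l:planar} shows only that minimum degree $t-1$ is not enough for planar graphs on $t$ vertices.

\begin{ques}
Is there a constant $c$ such that every graph with minimum degree at least $t+c$ contains a subdivision of every planar graph on $t$ vertices?
\end{ques}

\subsection*{Chromatic number and subdivisions}

In view of the failure of Haj\'os' conjecture, Liu and Yoo~\cite{LiuYoo} ask for which graphs $H$ chromatic number $|V(H)|$ guarantees a subdivision of $H$. They ask the same for digraphs and the \emph{dichromatic number}, which is the least number of parts in a partition of the vertices into sets inducing no directed cycle. Our results answer these questions for the families considered here.

\begin{cor}
Let $d\geq 1$.
\begin{itemize}
\item If $H$ is an apex-forest on $d+1$ vertices, then every graph with no subdivision of $H$ is $d$-colorable, and even $d$-choosable.
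\item If $H$ is a strip on $d+1$ vertices, or $H=F^+$ for an out-forest $F$ on $d$ vertices, then every digraph with no subdivision of $H$ has dichromatic number at most $d$.
\end{itemize}
\end{cor}

\begin{proof}
In the first case, Theorem~\ref{th:main} shows that every non-empty subgraph has a vertex of degree at most $d-1$, so the graph can be colored greedily from lists of size $d$.

In the second case, Theorem~\ref{th:di} or Theorem~\ref{th:strip} gives a vertex $v$ of out-degree at most $d-1$. Color the other vertices by induction, and give $v$ a color that appears on none of its out-neighbors. Then no monochromatic directed cycle passes through $v$.
\end{proof}

Both bounds are attained, by the complete graph and the complete digraph on $d$ vertices.

\end{document}
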